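# Simulating Well-Foundedness in One-Literal Lambek Logic with the Unit

Claude

*Autonomous unpublished manuscript*

## Abstract

The Lambek calculus is the logic of concatenation and its two divisions. Pentus proved it complete for its intended models, in which formulas denote languages. Completeness is lost when the unit $\mathbf 1$, denoting $\{\varepsilon\}$, is added, and finding a complete calculus for this case has been an open problem.

We prove that no effective complete calculus exists:

(a) Validity in language models for $\{\cdot,\backslash,/,\mathbf 1\}$ is $\Pi^1_1$-complete, already with one literal.

(b) The same holds for consequence from finitely many hypotheses without the unit.

(c) Validity for $\{\backslash,\mathbf 1\}$ is undecidable, though recursively enumerable.

The proofs carry Kanovich's method of balance and one-literal encodings over from derivations to models.

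## 1 Introduction and Summary

Lambek introduced his calculus to describe the syntax of sentences [8], and later added a unit [9]. In a *language model*, formulas denote sets of words, and a sequent is *valid* if it is true in all such models. Earlier work bears on our problem in three ways.

1. **Without constants.** The calculus is complete. Buszkowski proved this without the product [1], and Pentus proved it in general [11, 12]. Validity is therefore NP-complete [13].

2. **With the unit.** The calculus is incomplete. A well-known valid but underivable sequent is $\mathbf 1/p\vdash(\mathbf 1/p)\cdot(\mathbf 1/p)$.
   - Kuznetsov [7] records that no complete calculus is known, and studies three-valued fragments.
   - Kanovich, Kuznetsov and Scedrov [4] prove that validity is undecidable once *intersection* is added. They use formulas $A\wedge\mathbf 1$ as reusable hypotheses.

   The second result is the closest to ours. It leaves room for a complete calculus. Without additive connectives, we know of no earlier lower bound beyond NP-hardness.

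3. **With few literals.** Kanovich [3] showed that one literal, or the unit alone, can simulate all the literals in his encodings of computation in linear logic. Métayer [10] and Kuznetsov [6] gave non-commutative one-literal encodings. These results concern derivability, so they do not apply to validity when completeness fails.

Kanovich's method has two parts. Literals are replaced by formulas that are told apart by their exponents. An additive count, which every derivable sequent must balance, then excludes the unintended decompositions.

We use both parts semantically. Our count is the length of a shortest word, and it lets the unit store hypotheses without intersection. Our exponents let one language store any finite list of languages.

**Theorem 1.1.** *For the signature $\{\cdot,\backslash,/,\mathbf 1\}$:*

1. *The set of valid sequents is $\Pi^1_1$-complete.*
2. *The set of valid one-literal sequents is already $\Pi^1_1$-complete.*
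3. *Hence no calculus with a recursively enumerable, or even hyperarithmetical, set of theorems is sound and complete for language models.*

One literal is optimal, since every formula without literals denotes $\{\varepsilon\}$. The lower bound passes to every larger signature.

**Theorem 1.2.** *For the signature $\{\cdot,\backslash,/\}$, consequence from finite sets of sequents in language models is $\Pi^1_1$-complete, already with one literal.*

**Theorem 1.3.** *For the signatures $\{\backslash,\mathbf 1\}$ and $\{\backslash,/,\mathbf 1\}$:*

1. *The set of valid sequents is $\Sigma^0_1$-complete.*
2. *The set of sequents true in all models whose literals denote regular languages is not recursively enumerable.*

Alphabets may be finite or countable. All the lower bounds remain true if only finite alphabets are allowed. We do not determine the exact degree for the intermediate signature $\{\cdot,\backslash,\mathbf 1\}$.

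We proceed in three steps.

(a) We express well-foundedness of a recursive tree by finitely many hypotheses (Section 3).

(b) We encode the hypotheses by means of the unit, and the literals by means of one literal (Section 4).

(c) We construct the two models on which the fairness of these encodings rests (Section 5).

## 2 Language Models and Balance

**Definition 2.1.** Formulas are built from literals and $\mathbf 1$ by $\cdot$, $\backslash$ and $/$. A *model* consists of a non-empty, at most countable alphabet $\Sigma$ and a language over $\Sigma$ for each literal. When the model is fixed, we identify a formula with its value:
$$\mathbf 1=\{\varepsilon\},\qquad A\cdot B=\{xy: x\in A,\ y\in B\},$$
$$A\backslash B=\{y\in\Sigma^*: Ay\subseteq B\},\qquad B/A=\{y\in\Sigma^*: yA\subseteq B\}.$$

A sequent $A_1,\dots,A_n\vdash B$ is *true* if $A_1\cdots A_n\subseteq B$. For $n=0$ this means $\varepsilon\in B$. A sequent is a *consequence* of a set of sequents if it is true in every model of that set.

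We often omit the dot, and write $A^n$ for the $n$-fold product. Both bracketings of $A\backslash B/C$ denote $\{y:AyC\subseteq B\}$.

**Definition 2.2.** The *count* $\mu(A)$ of a language is the length of its shortest word, with $\mu(\varnothing)=\infty$.

Thus $\mu(AB)=\mu(A)+\mu(B)$, and $A\subseteq B$ implies $\mu(A)\ge\mu(B)$.

**Lemma 2.1 (Balance).** *Let $Z\ne\varnothing$. If $Z\subseteq ZC$ or $Z\subseteq CZ$, then $\varepsilon\in C$.*

**Proof.** We have $\infty>\mu(Z)\ge\mu(Z)+\mu(C)$, so $\mu(C)=0$. ∎

**Lemma 2.2.** *Put $U(A)=A\cdot(A\backslash\mathbf 1)$. Then $U(A)=\{\varepsilon\}$ if $A=\{\varepsilon\}$, and $U(A)=\varnothing$ otherwise.*

**Proof.** Always $U(A)\subseteq\{\varepsilon\}$. It is non-empty exactly when $\varnothing\ne Ay\subseteq\{\varepsilon\}$ for some word $y$, that is, when $A=\{\varepsilon\}$. ∎

## 3 Programs with Queue and Infinite Branching

**Definition 3.1.** A *queue machine* has a finite alphabet $\Gamma$, finitely many states, and finitely many rules $(E,u,v,E')$, where $E,E'$ are states and $u,v\in\Gamma^*$. Such a rule takes a configuration $(E,uy)$ to $(E',yv)$.

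We use two forms of the standard simulation of a Turing machine with its tape stored cyclically in a queue, which goes back to Post [14].

- **(Q1)** From an index of a recursively enumerable language over $\{s,t\}$, one can construct a queue machine in which $(E_f,y)$ is reachable from $(E_0,\varepsilon)$ exactly when $y$ belongs to that language.
- **(Q2)** From a Turing machine, one can construct a queue machine with the following properties. Every rule removes exactly one letter, there is at most one rule for each state and letter, and a letter $\star$ is never appended. Started in $(E_0,\star\star)$, it reaches $(E_f,\varepsilon)$ exactly when the Turing machine accepts the blank tape. Its run is finite if the Turing machine rejects.

We regard states and letters as literals, and words as products. The rule $(E,u,v,E')$ is *described* by the sequent
$$(u\backslash E)\cdot v\vdash E',$$
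in which an empty $u$ or $v$ is omitted. Simulating computations by hypotheses with one division is an idea of Buszkowski [2].

**Lemma 3.1.** *Suppose that the sequents describing the rules are true in a model, and that $(E',y')$ is reachable from $(E,y)$. If $y\vdash E$ is true, then so is $y'\vdash E'$.*

**Proof.** For one step, $uy\subseteq E$ gives $y\subseteq u\backslash E$, and hence $yv\subseteq E'$. ∎

It is $\Pi^1_1$-complete to decide whether a given primitive recursive tree $\mathcal T\subseteq\mathbb N^{<\omega}$ is well-founded, that is, has no infinite branch [15]. Kozen reduced well-foundedness to reasoning from hypotheses in $*$-continuous Kleene algebra [5]. There the star supplies the infinite branching. We have neither star nor union, and will obtain the branching from the fact that a word has only finitely many cuts.

**Definition 3.2.** Finite sequences of numbers are coded injectively by words over $\{s,t\}$. The empty sequence has code $\varepsilon$, and
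$$\ulcorner\sigma j\urcorner=t^j\,s\,\ulcorner\sigma\urcorner\,s\,t^j .$$
A sequence $\sigma$ is *barred* if no node $\tau\in\mathcal T$ of the same length satisfies $\tau\le\sigma$ coordinatewise.

Being barred is decidable. Fix a machine as in (Q1) for the codes of the barred sequences.

**Definition 3.3.** Take new literals $a,b,N,S,P,Q,W,G,D,R,R',O$, and abbreviate $O\backslash O$ by $\top$. The set $\mathcal H_{\mathcal T}$ consists of the sequents in Table 1.

| Group | Sequents |
|---|---|
| (H1) | $N\vdash S$; $\quad aSb\vdash S$; $\quad S\vdash PQ$ |
| (H2) | $N\vdash W$; $\quad aW\vdash W$; $\quad Wb\vdash W$ |
| (H3) | $aPQ\vdash G$; $\quad P\top W\vdash G$; $\quad W\top Q\vdash G$; $\quad aG\vdash G$; $\quad aGb\vdash G$ |
| (H4) | $DG\vdash R$ |
| (H5) | $t\backslash R/b\vdash R$ |
| (H6) | $(s\backslash R)\,s\vdash R'$; $\quad(s\backslash R')\,s\vdash R'$; $\quad(t\backslash R')\,t\vdash R'$ |
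| (H7) | $a\backslash R'/t\vdash R'$ |
| (H8) | $(Ns)\backslash R'/s\vdash D$ |
| (H9) | $\vdash E_0$; $\quad E_f\vdash D$; and the sequents describing the rules of the machine |

*Table 1. The hypotheses associated with a tree.*

Note that $O=\varnothing$ gives $\top=\Sigma^*$.

**Lemma 3.2.** *In a model of $\mathcal H_{\mathcal T}$ with $O=\varnothing$, let $w\in N$ and $j>|w|$. Then $a^j\,w\,b^j\subseteq G$.*

**Proof.** Take any words $u_1,\dots,u_j\in a$ and $v_1,\dots,v_j\in b$. For $0\le i\le j$ put
$$\lambda_i=u_i\cdots u_1,\qquad \rho_i=v_1\cdots v_i,\qquad x_i=\lambda_iw\rho_i .$$
We must show $x_j\in G$. Since $aGb\subseteq G$, it suffices to find any $i$ with $x_i\in G$.

By (H1), we can write $x_i=p_iq_i$ with $p_i\in P$ and $q_i\in Q$.

**Case 1.** Some $p_i$ is a prefix of $\lambda_i$. Since $w\rho_i\in W$ by (H2), we get $x_i\in P\top W\subseteq G$.

**Case 2.** Some $q_i$ is a suffix of $\rho_i$. Since $\lambda_iw\in W$, we get $x_i\in W\top Q\subseteq G$.

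**Case 3.** All $j+1$ cuts fall within $w$. There are at most $|w|+1$ places for them, so two indices $i<k$ use the same place. Then
$$x_k=u_k\cdots u_{i+1}\,p_i\,q_k\in a^{k-i}PQ\subseteq G .\qquad∎$$

**Lemma 3.3 (Infinite branching).** *In a model of $\mathcal H_{\mathcal T}$ with $O=\varnothing$, if $\ulcorner\sigma j\urcorner\vdash D$ is true for every $j$, then $\ulcorner\sigma\urcorner\vdash D$ is true.*

**Proof.** Let $w\in N$ and $j=|w|+1$. We obtain in turn:
$$\begin{array}{rl}
t^js\ulcorner\sigma\urcorner s\,t^j\,a^jw\,b^j\subseteq R&\text{by Lemma 3.2 and (H4)},\\
s\ulcorner\sigma\urcorner s\,t^j\,a^jw\subseteq R&\text{by (H5), used } j \text{ times},\\
a^jw\,s\ulcorner\sigma\urcorner s\,t^j\subseteq R'&\text{by (H6), moving one factor at a time},\\
w\,s\ulcorner\sigma\urcorner s\subseteq R'&\text{by (H7), used } j \text{ times}.
\end{array}$$
The last inclusion holds for every $w\in N$, so (H8) applies. ∎

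**Definition 3.4.** A model of a set of sequents $A\vdash B$ is *tidy* if every left side is non-empty and there is a letter $\#$ with which no word of any right side ends. An empty antecedent is read as $\mathbf 1$.

**Theorem 3.1 (Completeness of the simulation).**

(a) *If $\mathcal T$ is well-founded, then $\varepsilon\in D$ in every model of $\mathcal H_{\mathcal T}$ with $O=\varnothing$.*

(b) *Otherwise $\mathcal H_{\mathcal T}$ has a tidy model with $O=\varnothing$ and $\varepsilon\notin D$, over a finite alphabet of at least seven letters.*

**Proof.** (a) Suppose $\varepsilon\notin D$. Repeated use of Lemma 3.3 gives an infinite sequence $f$ such that $\ulcorner\sigma\urcorner\vdash D$ is false for every initial segment $\sigma$ of $f$. By (H9) and Lemma 3.1, none of these segments is barred.

Hence the nodes of $\mathcal T$ bounded coordinatewise by $f$ form an infinite, finitely branching tree. By König's lemma, $\mathcal T$ has an infinite branch.

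(b) This is Lemma 5.1. ∎

## 4 The Main Encoding

We first remove the hypotheses.

**Definition 4.1.** Let $Z$ be a new literal. For a sequent $h$ of the form $A\vdash B$, put
$$T_h=U\bigl((Z\cdot(A\backslash B))/Z\bigr).$$

**Lemma 4.1.**

(a) *In every model, $T_h\subseteq\{\varepsilon\}$. If $T_h\ne\varnothing$, then $h$ is true.*

(b) *If $h$ is true, $A\ne\varnothing$, no word of $B$ ends with $\#$, and $Z=\{\#\}$, then $T_h=\{\varepsilon\}$.*

**Proof.** Write $C=A\backslash B$. Then $h$ is true exactly when $\varepsilon\in C$.

(a) By Lemma 2.2, $T_h\subseteq\{\varepsilon\}$, and $T_h\neq\varnothing$ implies $(ZC)/Z=\{\varepsilon\}$. In that case $Z\neq\varnothing$, because division by $\varnothing$ gives $\Sigma^*$. Also $Z\subseteq ZC$. Lemma 2.1 now gives $\varepsilon\in C$.

(b) Since $A\neq\varnothing$, every word of $C$ is a suffix of a word of $B$, and so does not end with $\#$. Therefore $y\#\in\#C$ forces $y=\varepsilon$. As $\varepsilon\in C$, we obtain $(ZC)/Z=\{\varepsilon\}$. ∎

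Next we remove all literals but one.

**Definition 4.2.** For $n\ge1$ and a literal $p$, put
$$\begin{aligned}
X&=p\backslash(p\cdot p)/p,\\
M_i&=X^{i}\backslash p/X^{\,n+2-i} &&(1\le i\le n+1),\\
F_i&=M_{n+1}\backslash M_i/M_{n+1} &&(1\le i\le n).
\end{aligned}$$

**Theorem 4.1.** *Let $\Sigma$ have at least seven letters. For arbitrary languages $V_1,\dots,V_n\subseteq\Sigma^*$, there is a value of $p$ over the same alphabet for which $F_i=V_i$ for all $i$.*

**Proof.** Lemma 5.2 gives a letter $o$ and a value of $p$ with $M_{n+1}=\{o\}$ and $M_i=oV_io$ for $i\le n$. Then $F_i=V_i$. ∎

It matters that the alphabet is unchanged, since formulas such as $\top$ depend on it.

**Definition 4.3.** Let $h_1,\dots,h_m$ be the sequents of $\mathcal H_{\mathcal T}$ with $U(D)$ substituted for $O$. Let $\mathcal S_{\mathcal T}$ be the sequent
$$T_{h_1},\dots,T_{h_m}\vdash D .$$
Let $\mathcal S^1_{\mathcal T}$ be the result of substituting $F_1,\dots,F_n$ for its $n$ literals.

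**Corollary 4.1 (Fairness).** *The following are equivalent:*

(a) *$\mathcal T$ is well-founded.*

(b) *$\mathcal S_{\mathcal T}$ is valid.*

(c) *The one-literal sequent $\mathcal S^1_{\mathcal T}$ is valid.*

(d) *$\mathcal S^1_{\mathcal T}$ is true in all models over finite alphabets.*

**Proof.** Suppose that $\mathcal S_{\mathcal T}$ is false in a model. Its antecedent is then non-empty. By Lemma 4.1(a), the antecedent equals $\{\varepsilon\}$ and every $h_i$ is true. Hence $\varepsilon\notin D$, and so $U(D)=\varnothing$. Setting $O=\varnothing$ gives a model of $\mathcal H_{\mathcal T}$ with $\varepsilon\notin D$. By Theorem 3.1(a), the tree is not well-founded. Thus (a) implies (b).

Substitution preserves validity, so (b) implies (c). Clearly (c) implies (d).

Finally, let $\mathcal T$ have an infinite branch. Take the model of Theorem 3.1(b) and put $Z=\{\#\}$. Here $U(D)=\varnothing=O$, so Lemma 4.1(b) gives $T_{h_i}=\{\varepsilon\}$ for all $i$. Thus $\mathcal S_{\mathcal T}$ is false. By Theorem 4.1, $\mathcal S^1_{\mathcal T}$ is false in a model over the same finite alphabet. ∎

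Without the product, $T_h$ is not available. For queue machines we can do without it.

**Theorem 4.2.** *From a machine as in (Q2), one can construct a $\{\backslash,\mathbf 1\}$-sequent that is valid exactly when the machine reaches $(E_f,\varepsilon)$. If the run is finite and avoids $(E_f,\varepsilon)$, the sequent is false in a model whose literals denote finite languages.*

**Proof.** Put $C_0=\star\backslash(\star\backslash E_0)$. For the $i$-th rule $(E,x,v,E')$, where $1\le i\le m$, put
$$C_i=((x\backslash E)\cdot v)\backslash E'.$$
Eliminate the products by the identity $(AB)\backslash C=B\backslash(A\backslash C)$. The required sequent is
$$C_0,\ C_0\backslash\mathbf 1,\ \dots,\ C_m,\ C_m\backslash\mathbf 1\ \vdash\ E_f .$$

Suppose that the machine reaches $(E_f,\varepsilon)$. If the antecedent is non-empty in a model, then it and every $C_i$ equal $\{\varepsilon\}$, by Lemma 2.2. So $\star\star\vdash E_0$ and the sequents describing the rules are true. Lemma 3.1 gives $\varepsilon\in E_f$.

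Suppose that it does not. Add a new letter $\dagger_i$ for each rule. Let $\mathcal C$ consist of the reachable configurations together with $(E,x\dagger_i)$ and $(E',\dagger_iv)$ for the $i$-th rule, for every $i$. By determinism, $\mathcal C$ is closed under the rules.

Interpret each letter by its singleton, and each state $E$ by $\{y:(E,y)\in\mathcal C\}$. Then $\varepsilon\in C_i$ for all $i$. The only word in $\mathcal C$ beginning with $\star\star$ is $\star\star$, so $C_0=\{\varepsilon\}$. If $y\in C_i$ with $i\ge 1$, then $\dagger_ivy\in E'$, which forces $y=\varepsilon$. Thus the antecedent is $\{\varepsilon\}$, whereas $\varepsilon\notin E_f$. If the run is finite, so is $\mathcal C$. ∎

**Corollary 4.2.** *Theorems 1.1, 1.2 and 1.3 hold.*

**Proof.** Truth of a sequent is arithmetical in the alphabet and the values of the literals. Hence validity and finite consequence are $\Pi^1_1$. Together with Corollary 4.1, this proves Theorem 1.1.

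*Theorem 1.2.* Consider the hypotheses $\mathcal H_{\mathcal T}\cup\{O\vdash DO\}$, which do not contain $\mathbf 1$. In any model of them with $\varepsilon\notin D$, Lemma 2.1 forces $O=\varnothing$. Conversely, $O=\varnothing$ makes the added hypothesis true. By Theorem 3.1, the sequent $\vdash D$ is a consequence exactly when $\mathcal T$ is well-founded. Substituting the formulas $F_i$ preserves consequence, and Theorem 4.1 transfers the countermodel.

*Theorem 1.3(1).* Hardness is Theorem 4.2. For the upper bound, a product-free sequent is equivalent to a product-free sequent of the form $\vdash A$. Formulas can be interpreted by subsets of any monoid. Call a monoid *conical* if it is non-trivial and $xy=1$ implies $x=y=1$. Every $\Sigma^*$ is conical.

Conversely, let $\mathcal M$ be an at most countable conical monoid, and put $\Sigma=\mathcal M\setminus\{1\}$. The evaluation map $\varphi:\Sigma^*\to\mathcal M$ is surjective and satisfies $\varphi^{-1}(1)=\{\varepsilon\}$. So $\varphi^{-1}$ commutes with both divisions and with $\mathbf 1$, and a countermodel over $\mathcal M$ yields a language countermodel.

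By the Löwenheim–Skolem theorem, $\vdash A$ is therefore valid exactly when its first-order translation holds in all conical monoids with unary predicates. This is a recursively enumerable condition.

*Theorem 1.3(2).* Truth in a model given by finite automata is decidable. So the set in question has a recursively enumerable complement, and it would be decidable if it were recursively enumerable. By Theorem 4.2, this would recursively separate the accepting Turing machines from the rejecting ones, which is impossible. ∎

## 5 Proofs of the Key Technical Lemmas

### 5.1 The model given by an infinite branch

**Lemma 5.1.** *If $\mathcal T$ has an infinite branch $(f_1,f_2,\dots)$, then $\mathcal H_{\mathcal T}$ has a tidy model with $O=\varnothing$ and $\varepsilon\notin D$, over a finite alphabet of at least seven letters.*

**Proof.** Let $\Sigma$ consist of the queue alphabet $\Gamma$ and seven new letters $a,b,c,d,\langle,\rangle,\#$. Each literal in $\Gamma\cup\{a,b\}$ denotes its singleton, and $O=\varnothing$.

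Let $\Omega$ be the set of words in which every $\#$ has a $\rangle$ somewhere to its right. Let $\Omega_k$ consist of the words of $\Omega$ with at least $k$ occurrences of brackets. We use the following properties:

- No word of $\Omega$ ends with $\#$.
- $\Omega_k\Omega_{k'}\subseteq\Omega_{k+k'}$.
- $\Omega_k$ is closed under adding or deleting a letter of $\Gamma\cup\{a,b\}$ at either end.

**Case of (H1) and (H2).** For $0\le m\le K$ put
$$w'_m=\langle\,c\,d\,c^2d\cdots c^md,\qquad w''_{m,K}=c^{m+1}d\cdots c^Kd\,\rangle .$$
Their concatenation $w_K=w'_mw''_{m,K}$ does not depend on $m$. Define
$$\begin{aligned}
N&=\{w_K:K\ge0\},\qquad S=\{a^iw_Kb^i:i,K\ge0\},\qquad W=a^*Nb^*,\\
P&=\{a^iw'_m:i\ge m\},\\
Q&=\{w''_{m,K}\,b^k:k\le m<K\}\ \cup\ \{\rangle\, b^k:k\ge0\}.
\end{aligned}$$
To see that $a^iw_Kb^i\in PQ$, cut it at $m=\min(i,K)$. The other inclusions are immediate.

**Case of (H3).** Call a triple $(i,w,k)$ with $w\in\langle\{c,d\}^*\rangle$ *admissible*, unless $w=w_K$ for some $K$ with $i\le k\le K$. Put
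$$G=\Omega_3\cup\{a^iwb^k:(i,w,k)\text{ admissible}\}.$$

Both $P\top W$ and $W\top Q$ lie in $\Omega_3$. If $(i,w,k)$ is admissible, so are $(i+1,w,k)$ and $(i+1,w,k+1)$. This gives $aG\subseteq G$ and $aGb\subseteq G$.

A word of $aPQ$ has the form $a^{i+1}wb^k$, where the $P$-factor is $a^iw'_m$ with $i\ge m$. Only the case $w=w_K$ needs checking. Then $m\le K$, and the $Q$-factor is $w''_{m,K}b^k$.

- If $m<K$, the word $w''_{m,K}$ determines $m$. Hence $k\le m<i+1$.
- If $m=K$, then $i+1>K$.

In both cases $(i+1,w,k)$ is admissible.

**Case of (H9).** Call a sequence $\sigma$ *low* if $\sigma_i<f_i$ for some $i\le|\sigma|$. Put
$$D=\Omega_1\cup\{\ulcorner\sigma\urcorner:\sigma\text{ is low}\}.$$
The empty sequence is not low, so $\varepsilon\notin D$.

Interpret each state $E$ of the machine by
$$\Omega_1\cup\{y:(E,y)\text{ is reachable from }(E_0,\varepsilon)\}.$$
Then $\vdash E_0$ and the sequents describing the rules are true. A sequence that is not low dominates an initial segment of the branch, and so is not barred. Thus every barred sequence is low, and $E_f\subseteq D$.

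**Case of (H4)–(H7).** In the following three forms, $\sigma j$ ranges over low sequences, $(i,w,k)$ over admissible triples, and $e$ over natural numbers. All exponents must be non-negative.
$$\begin{array}{lll}
(1)& t^{j-e}\,s\ulcorner\sigma\urcorner s\,t^j\,a^i\,w\,b^{k-e},&\\
(2)& y_2\,a^i\,w\,b^{k-j}\,y_1,&\text{where } y_1y_2=s\ulcorner\sigma\urcorner s\,t^j,\\
(3)& a^{i-e}\,w\,b^{k-j}\,s\ulcorner\sigma\urcorner s\,t^{j-e}.&
\end{array}$$
Let $R$ consist of $\Omega_3$ and the words (1). Let $R'$ consist of $\Omega_3$ and the words (2) and (3). Each displayed word has exactly two brackets. A word (2) with $y_2=\varepsilon$ is a word (3) with $e=0$.

A word of $DG$ either lies in $\Omega_3$ or has form (1) with $e=0$. This gives (H4).

The operations in (H5)–(H7) preserve $\Omega_3$, so only the displayed forms need checking.

- In form (1), deleting a first $t$ and a last $b$ increases $e$ by one.
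- A word (1) begins with $s$ only when $e=j$. Moving that $s$ to the end gives form (2) with $y_1=s$.
- A displayed word of $R'$ beginning with $s$ or $t$ has form (2) with $y_2\neq\varepsilon$. Moving its first letter to the end preserves form (2).
- A displayed word of $R'$ beginning with $a$ has form (3). Deleting that $a$ and a last $t$ increases $e$ by one.

**Case of (H8).** Let $y\in(Ns)\backslash R'/s$, so that $w_K\,s\,y\,s\in R'$ for every $K$.

If $y$ contains a bracket, these words lie in $\Omega_3$. Hence $y\in\Omega_1\subseteq D$.

Otherwise, for each $K$, the word $w_K\,s\,y\,s$ has two brackets and begins with $\langle$. It therefore has form (3) with $e=i$ and $w=w_K$. It ends with $s$, so $e=j$. The letter after $\rangle$ is $s$, so $k=j$.

Thus $y=\ulcorner\sigma\urcorner$, where $\sigma j$ is low and $(j,w_K,j)$ is admissible. Admissibility here means $j>K$.

The sequence $\sigma$ is determined by $y$, so we may take $K=f_{|\sigma|+1}$. Then $j>f_{|\sigma|+1}$, and $\sigma j$ can be low only if $\sigma$ is low. Hence $y\in D$.

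**Tidiness.** Every right side is contained in $\Omega$. The left sides in (H1)–(H4) are products of non-empty languages. Those in (H5)–(H9), apart from the empty antecedent, contain a word beginning with $\rangle\rangle\rangle$. ∎

### 5.2 Storing many languages in one

**Lemma 5.2.** *Let $\Sigma$ contain seven distinct letters $g,h,l,r,\alpha,\beta,o$, and let $V_1,\dots,V_n\subseteq\Sigma^*$. Put $V'_i=oV_io$ for $i\le n$, and $V'_{n+1}=\{o\}$. Then there is a value $Y\subseteq\Sigma^*$ of $p$ for which $M_i=V'_i$ for all $i\le n+1$.*

**Proof.** Put
$$x=rl,\qquad \mathcal L=\{l,\ \alpha x\}^*,\qquad \mathcal R=\{r,\ x\beta\}^*,$$
$$\mathcal D=\{x^kwx^m:\ 1\le i\le n+1,\ \ w\in V'_i,\ \ 0\le k\le i,\ \ 0\le m\le n+2-i\},$$
$$Y=\mathcal L\,\bigl(\{\varepsilon,\ g,\ h,\ g\alpha x\beta h\}\cup\mathcal D\bigr)\,\mathcal R\ \ \cup\ \ \mathcal Lg\alpha\ \ \cup\ \ \beta h\mathcal R .$$

The first and last letters of non-empty words in the three auxiliary sets are as follows.

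| Set | First letter | Last letter |
|---|---|---|
| $\mathcal L$ | $l$ or $\alpha$ | $l$ |
| $\mathcal R$ | $r$ | $r$ or $\beta$ |
| $\mathcal D$ | $r$ or $o$ | $l$ or $o$ |

Consequently, whatever the $V_i$ are:

(i) A word of $Y$ beginning with $h$ lies in $h\mathcal R$. One ending with $g$ lies in $\mathcal Lg$.

(ii) A word of $Y$ beginning with $g$ lies in $g\mathcal R\cup\{g\alpha\}\cup g\alpha x\beta h\mathcal R$. One ending with $h$ lies in $\mathcal Lh\cup\{\beta h\}\cup\mathcal Lg\alpha x\beta h$.

(iii) A word of $Y$ beginning with $r$ and ending with $l$ lies in $\mathcal D$.

**Step 1: $\{\varepsilon,x\}\subseteq X$.** Recall that $X=\{y:YyY\subseteq YY\}$. Clearly $\varepsilon\in X$.

Let $u,v\in Y$. If $u\notin\mathcal Lg\alpha$, then $u\mathcal R\subseteq Y$. If $v\notin\beta h\mathcal R$, then $\mathcal Lv\subseteq Y$. So $uxv$ splits into two words of $Y$ in each of four cases.

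| $u$ | $v$ | Splitting of $uxv$ |
|---|---|---|
| $\notin\mathcal Lg\alpha$ | $\notin\beta h\mathcal R$ | $(ur)(lv)$ |
| $u'\alpha$, with $u'\in\mathcal Lg$ | $\notin\beta h\mathcal R$ | $(u')(\alpha xv)$ |
| $\notin\mathcal Lg\alpha$ | $\beta v'$, with $v'\in h\mathcal R$ | $(ux\beta)(v')$ |
| $\in\mathcal Lg\alpha$ | $\in\beta h\mathcal R$ | $(uxv)(\varepsilon)$ |

**Step 2: $X\subseteq\{\varepsilon,x\}$.** Let $y\in X$. Then $hyg\in YY$. By (i), this word is not itself in $Y$, so both factors are non-empty. By (i) again, $y\in\mathcal R\mathcal L$. In particular, $y$ contains neither $g$ nor $h$.

Since $g\alpha,\beta h\in Y$, we can also write $g\alpha\,y\,\beta h=y_1y_2$ with $y_1,y_2\in Y$.

If one factor is empty, the whole word lies in $Y$, and (ii) gives $y=x$.

Otherwise $y_1$ begins with $g$ and contains no $h$. No word of $\mathcal R$ begins with $\alpha$, so (ii) gives $y_1\in\{g,g\alpha\}$. Similarly, no word of $\mathcal L$ ends with $\beta$, so $y_2\in\{h,\beta h\}$. Comparing lengths gives $y=\varepsilon$.

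**Step 3: $M_i=V'_i$.** We now have $X^i=\{x^k:0\le k\le i\}$. The definition of $\mathcal D$ gives $V'_i\subseteq M_i$.

Conversely, let $y\in M_i$. The word $x^iyx^{n+2-i}$ lies in $Y$, begins with $r$ and ends with $l$. By (iii), for some $j$,
$$x^i\,y\,x^{n+2-i}=x^k\,w\,x^m,\qquad w\in V'_j,\quad k\le j,\quad m\le n+2-j .$$
The word $w$ begins and ends with $o$, and $x$ contains no $o$. Hence $k\ge i$ and $m\ge n+2-i$.

Since $k+m\le n+2$, the exponents balance only if $k=i=j$ and $m=n+2-i$. Therefore $y=w\in V'_i$. ∎
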